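\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty,palatino}

\def\mc#1{\mathcal{#1}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\fa{\mathfrak{a}}
\def\fp{\mathfrak{p}}
\def\fm{\mathfrak{m}}
\def\id{\mathrm{id}}
\def\vol{\mathrm{vol}}
\def\hat{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\sectionfont{\center\sc\normalsize}
\subsectionfont{\bf\normalsize}
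\numberwithin{equation}{subsection}

\begin{document}

\begin{center}\large\sc
The Aubert and Bernstein involutions for disconnected covering groups, and their uniqueness
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We establish the properties of the Aubert and Bernstein dualities for finite covers of disconnected reductive $p$-adic groups. In particular we show that the two dualities differ by the contragredient and an orientation character, which answers a question of Fr\u{a}\c{t}il\u{a} and Prasad. We then classify the functors that behave like Aubert duality under induction from cuspidal representations. They form a torsor under a product of character groups of $R$-groups. It follows that the axioms proposed to characterize Aubert duality do not do so, already for $\mathrm{SL}_2$, and we give a characterization that holds for every group.
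\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field. Two dualities act on the finite-length smooth complex representations of a connected reductive $F$-group. Aubert's covariant duality $D_A$ is the only non-zero cohomology of a complex built from parabolic induction and restriction \cite{Aub95}. Bernstein's contravariant duality $D_B$ is the only non-zero cohomology of $\RHom(-,\mc H)$, where $\mc H$ is the Hecke algebra \cite{Ber92}. The relation $D_B\cong D_A\circ(-)^\vee$ was proved by Schneider and Stuhler in the Grothendieck group \cite{SS97}, and for functors in \cite{Bez04} and \cite{BBK18}. These proofs compactify either the building or the group.

The theory has been extended in two directions. Fr\u{a}\c{t}il\u{a} and Prasad \cite{FP21} studied $D_B$ for finite central covers of connected groups. They left its relation to $D_A$ as an open question, even for irreducible representations. Cheng and Kaletha \cite{CK26} defined both functors on finite-length representations of disconnected linear groups. Their main results are a list of eight properties and the assertion that some of these properties characterize the functors.

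This paper treats both directions together. Let $\tilde G$ be a finite central cover of the group of $F$-points of an affine algebraic group with reductive identity component, and let $G\subset\tilde G$ be the preimage of that component. For a Levi subgroup $L$ of $G$ put $\fa_L=X_*(A_L)\otimes\R$, where $A_L$ is the maximal split central torus of the underlying algebraic group. The \emph{orientation character} of the normalizer of $L$ in $\tilde G$ is
\[ \omega_L(n)=\det(n\,|\,\fa_L)\in\{\pm1\}. \]

\begin{main}\label{thm:A}
Let $\tilde Q$ be a parabolic subgroup of $\tilde G$, with Levi factor $\tilde L$ and opposite $\tilde Q^-$, and let $L=\tilde L\cap G$. The statements below that involve only $D_A$ hold on all smooth representations. The others hold on representations of finite length.
\begin{enumerate}
\item $(D_A^{\tilde G})^2\cong\id$ and $(D_B^{\tilde G})^2\cong\id$.
\item Both functors commute with $(-)^\vee$.
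\item $D_B^{\tilde G}\cong\omega_G\otimes D_A^{\tilde G}\circ(-)^\vee$.
\item $D_A^{\tilde G}\circ i_{\tilde Q}\cong i_{\tilde Q^-}\circ(\omega_L\omega_G\otimes D_A^{\tilde L})$ and $D_B^{\tilde G}\circ i_{\tilde Q}\cong i_{\tilde Q^-}\circ D_B^{\tilde L}$.
\item $(\omega_L\omega_G\otimes D_A^{\tilde L})\circ r_{\tilde Q}\cong r_{\tilde Q^-}\circ D_A^{\tilde G}$ and $D_B^{\tilde L}\circ r_{\tilde Q}\cong r_{\tilde Q}\circ D_B^{\tilde G}$.
\item Both functors preserve irreducibility.
\item On cuspidal representations $D_A^{\tilde G}=\id$ and $D_B^{\tilde G}\cong\omega_G\otimes(-)^\vee$.
\item Both functors commute with restriction to $G$.
\end{enumerate}
\end{main}

For $\tilde G=G$, property (3) answers the question of \cite{FP21}. Corollary \ref{cor:gs} extends it to all finitely generated representations. For a trivial cover and finite length, this is the list of \cite{CK26}, except that the orientation characters do not appear there. They cannot be omitted; see \S\ref{sub:signs}.

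The second result concerns uniqueness. For a Levi subgroup $M$ of $G$, let $M^+$ be the kernel of the action of $N_{\tilde G}(M)$ on $\fa_M$, and put $W=N_{\tilde G}(M)/M^+$. For a parabolic subgroup $P=MU_P$ of $G$, write $i_P$ for normalized induction from $M^+U_P$ to $\tilde G$. Call a right exact endofunctor $\Phi$ of the category of finite-length representations of $\tilde G$ \emph{of Aubert type} if, for all $M$ and $P$,
\[ \Phi\circ i_P\cong i_{P^-}\quad\text{on finite-length cuspidal representations of }M^+. \]
Let $\sigma$ be an irreducible cuspidal representation of $M^+$, with stabilizer $W_\sigma\subset W$. Call a reflection in $W_\sigma$ \emph{singular} if some standard intertwining operator has a pole along its fixed hyperplane through $\sigma$. The quotient of $W_\sigma$ by the normal subgroup generated by these reflections is the $R$-group $R_\sigma$. A functor of Aubert type multiplies the intertwining operator attached to $w\in W_\sigma$ by a formal function, whose value $\chi_{\Phi,\sigma}(w)$ at $\sigma$ is independent of all choices (Definition \ref{dfn:chi}).

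\begin{main}\label{thm:B}
Let $(M,\sigma)$ run over representatives of the $\tilde G$-conjugacy classes of such pairs.
\begin{enumerate}
\item The map $\Phi\mapsto(\chi_{\Phi,\sigma})$ is a bijection from the isomorphism classes of functors of Aubert type to the families of characters $W_\sigma\to\C^\times$ that equal $-1$ on every singular reflection. These classes thus form a torsor under $\prod_{(M,\sigma)}\Hom(R_\sigma,\C^\times)$. Every functor of Aubert type is an equivalence.
\item $D_A^{\tilde G}$ is the unique functor of Aubert type with $\chi_{\Phi,\sigma}(w)=\det(w\,|\,\fa_M/\fa_G)$, and $D_B^{\tilde G}\circ(-)^\vee$ is the unique one with $\chi_{\Phi,\sigma}(w)=\det(w\,|\,\fa_M)$.
\end{enumerate}
\end{main}

For connected groups, the functors of Aubert type are exactly those allowed by the axioms of \cite[Proposition 2.6.1]{CK26}; see Corollary \ref{cor:axioms}. The uniqueness asserted there therefore holds if and only if no $R_\sigma$ has a non-trivial character. It holds for $\mathrm{GL}_n$. For $\mathrm{SL}_2$ in odd residual characteristic there are exactly eight solutions. In \cite{CK26}, uniqueness and property (2) are deduced from a single lifting lemma. Neither that lemma nor its consequences are used here.

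The proofs are algebraic. Over the field of fractions of the Bernstein center, the functor $\omega_G\otimes D_A$ becomes the identity up to the sign character of $W$, and the comparison is given by the long intertwining operator. Dividing the square of this comparison by Harish-Chandra's $j$-function gives (1). Taking traces identifies $\omega_G\otimes D_A$ with a Serre functor, which gives the other properties. The same sign is the one in Theorem \ref{thm:B}.

Several ingredients come from earlier work. The Serre functor point of view is that of \cite{BBK18} and \cite{FP21}. The algebraic construction of intertwining operators follows \cite{Wal03} and \cite{Dat05}, their use to describe endomorphism algebras follows \cite{Hei11} and \cite{Sol22}, and the groups $M^+$ appear in \cite{GH97}. For Iwahori--Hecke algebras, (1) goes back to \cite{Kat93}. That Aubert duality respects intertwining operators up to scalars is shown in \cite[Appendix B]{AGIKMS}.

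In \S\ref{sec:review} we review the background and the Aubert complex. Theorem \ref{thm:A} is proved in \S\ref{sec:inv} and Theorem \ref{thm:B} in \S\ref{sec:uniq}.

\section{Review of covering groups and of the Aubert complex}\label{sec:review}

All representations are smooth and complex. We abbreviate ``finitely generated'' to ``f.g.''.

\subsection{Parabolic induction and restriction}

Parabolic and Levi subgroups of $G$ are the preimages of those of the linear group. The unipotent radical of a parabolic subgroup $Q$ has a unique lift $U_Q$ normalized by $Q$ \cite[Appendix I]{MW95}, so these lifts are permuted by $\tilde G$. A parabolic subgroup of $\tilde G$ is a group $\tilde Q$ between some $Q=LU_Q$ and $N_{\tilde G}(Q)$. Its Levi factor $\tilde L=N_{\tilde Q}(L)$ is a group of the same kind as $\tilde G$, and $\tilde Q^-=\tilde LU_{Q^-}$. We write $i_{\tilde Q}$ and $r_{\tilde Q}$ for normalized induction and restriction. A representation of $\tilde G$ is cuspidal if its restriction to $G$ is.

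We use the following standard results and the geometric lemma. See \cite{BZ77,Ber92} for linear groups and \cite{FP21,KS22} for covers.

\begin{fct}\label{fct:std}
\begin{enumerate}
\item The functors $i_{\tilde Q}$ and $r_{\tilde Q}$ are exact and transitive, commute with direct sums, and preserve finite length. The functor $r_{\tilde Q}$ is left adjoint to $i_{\tilde Q}$. The functor $i_{\tilde Q}$ preserves unitarity and commutes with $(-)^\vee$.
\item Let $\zeta:\tau\to r_{\tilde Q^-}i_{\tilde Q}\tau$ be the inclusion given by functions supported on the open cell $\tilde QU_{Q^-}$. Then $\zeta$ is the unit of an adjunction between $i_{\tilde Q}$ and $r_{\tilde Q^-}$.
\item The category of representations of $G$ is the product of its Bernstein blocks, and its f.g.\ objects are noetherian. Its center is the ring of regular functions on the variety of cuspidal supports. The action of the center is compatible with $i_Q$ and $r_Q$ through pull-back of functions.
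\item If $v$ is a vector in a cuspidal representation and $e_K$ is the idempotent of a compact open subgroup, then $g\mapsto e_Kgv$ has compact support modulo the center of $G$.
\end{enumerate}
\end{fct}

The references treat $\tilde G=G$, and (1) and (4) extend at once. For (2), induction in stages reduces to $\tilde G=G\tilde L$, where one takes $\tilde L/L$-invariants in the adjunction for $G$. By (1) and (2), both functors preserve f.g.\ projective objects, and $(r_{\tilde Q}V)^\vee\cong r_{\tilde Q^-}(V^\vee)$.

\subsection{The category attached to a Levi subgroup}

From now on fix a Levi subgroup $M$ of $G$. Put $N=N_{\tilde G}(M)$, $\nu=\dim\fa_M$ and $d=\dim\fa_M/\fa_G$. We have $M^+\cap G=M$, and $W=N/M^+$ acts faithfully on $\fa_M$. Write $\det(w)=\det(w\,|\,\fa_M)$. Let $\mc P(M)$ be the set of parabolic subgroups of $G$ with Levi factor $M$. For $P\in\mc P(M)$ put $P^+=M^+U_P$, $i_P=i_{P^+}$ and $r_P=r_{P^+}$, and let $\eta_P:\id\to i_Pr_P$ be the unit.

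Let $\mc C$ be the category of all cuspidal representations of $M^+$. Let $\mc M$ be the category of representations of $\tilde G$ whose cuspidal supports, after restriction to $G$, lie on $\tilde G$-conjugates of $M$. The category of all representations is a finite product of such categories. The functors $r_P:\mc M\to\mc C$, for $P\in\mc P(M)$, have no common kernel. Hence $\mc M$ is generated by the objects $i_P\Sigma$, with $\Sigma\in\mc C$ f.g.\ projective.

Let $m$ be the degree of the cover and $\varpi$ a uniformizer. Send $x\in X_*(A_M)$ to the $2m$-th power of any lift of $x(\varpi)$. This is an injective $N$-equivariant homomorphism, so its image $\Gamma$ is central in $M^+$. Put
\[ B=\C[\Gamma],\qquad Z=B^W. \]
The ring $B$ acts on the objects of $\mc C$. By Fact \ref{fct:std}(3), $Z$ acts on the objects of $\mc M$, and $i_P$ and $r_P$ are $Z$-linear. Fact \ref{fct:std}(4) has the usual consequences. An object of $\mc C$ on which $\Gamma$ acts by a character is semisimple, and it is unitary if the character is. If $\Sigma\in\mc C$ is f.g.\ projective, then the invariants of any compact open subgroup in $\Sigma$, or in $i_P\Sigma$, form a f.g.\ projective $B$-module. In particular, projective objects of $\mc C$ and $\mc M$ are torsion-free over $Z$.

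Fix Haar measures on $M^+$ and on the unipotent groups attached to the reduced roots of $A_M$. Their products give measures on all the groups $U_Q\cap U_{P^-}$. The geometric lemma, applied to each coset of $G$, reads as follows.

\begin{fct}\label{fct:geom}
Let $P,Q\in\mc P(M)$ and $\tau\in\mc C$. The double cosets $P^+\backslash\tilde G/Q^+$ give a natural filtration of $r_Qi_P\tau$ whose graded pieces are the conjugates $w\tau$, one for each $w\in W$. The piece $\tau$ belongs to $P^+Q^+$. It is obtained from the functions vanishing on the boundary of $P^+Q^+$ by the map $f\mapsto\int_{U_Q\cap U_{P^-}}f(u)\,du$.
\end{fct}

We normalize $\zeta$ to be inverse to this integral when $Q=P^-$.

The map $f\mapsto\sum_{\lambda\in\Gamma}f(\lambda)\lambda$ is a $B$-linear trace on the Hecke algebra of $M^+$. Applying it to the diagonal entries of matrices gives a trace $\tr:\End(\Sigma)\to B$ for each f.g.\ projective $\Sigma\in\mc C$.

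\begin{lem}\label{lem:trace}
For f.g.\ projective $\Sigma,\Sigma'\in\mc C$, the pairing $\tr(fg)$ between $\Hom(\Sigma,\Sigma')$ and $\Hom(\Sigma',\Sigma)$ is perfect over $B$.
\end{lem}
\begin{proof}
By passing to direct summands, it suffices to treat the cuspidal direct factor $\mc A_c$ of the algebra $\mc A=\C[K\backslash M^+/K]$. The double cosets $KgK$, taken modulo $\Gamma$, form a $B$-basis of $\mc A$. Up to non-zero constants, the cosets $Kg^{-1}K$ form the dual basis. The pairing is therefore non-degenerate on $\mc A$, and so on its orthogonal summand $\mc A_c$.

Extend a given linear form on $\mc A_c$ to $\mc A$. Since $\mc A_c$ is f.g.\ over $B$, it lies in the span of finitely many basis vectors. On that span the form is the pairing with some $a\in\mc A$. The component of $a$ in $\mc A_c$ represents the given form.
\end{proof}

\subsection{Definition of the complex}

For a parabolic subgroup $R$ of $G$, let $\Lambda_R$ be the top exterior power of the vector space whose basis is the set of maximal proper parabolic subgroups containing $R$. The group $\tilde G$ acts on the families
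\[ f=(f(R))_R,\qquad f(R)\in V_{U_R}\otimes\Lambda_R, \]
where $R$ runs over all parabolic subgroups of corank $k$. Let $X^k(V)$ be the space of smooth vectors. For $R'\subset R$ of coranks $k+1$ and $k$, tensor the projection $V_{U_R}\to V_{U_{R'}}$ with the exterior product by the extra basis vector. The sum of these maps is a differential $X^k\to X^{k+1}$. Choosing standard representatives for the $R$ gives the complex of \cite{Aub95}, with the action of $\tilde G$ defined in \cite[\S3.1]{CK26}.

For $V\in\mc M$ the complex lies in $\mc M$ and vanishes in degrees above $d$. Put
\[ D_AV=H^d(X^\bullet(V)),\qquad DV=\omega_G\otimes D_AV. \]
These functors are $Z$-linear. They commute with direct sums and with twisting by characters of $\tilde G/G$.

For $P\in\mc P(M)$, the maximal parabolic subgroups containing $P$ correspond to the edges of the chamber of $P$ in $\fa_M/\fa_G$. Thus $\Lambda_P\otimes\omega_G$ is the orientation line of $\fa_M$. Fix an orientation $o$, the same for all $P$. Let
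\[ p_P:i_Pr_PV\to DV \]
send $f$ to the class of the family $R\mapsto\sum g^{-1}(f(g)\otimes o)$, where the sum is over the $g\in P^+\backslash\tilde G$ with $g^{-1}Pg=R$.

The next lemma is Aubert's exactness argument. We include it because we need the isomorphism that it produces.

\begin{lem}\label{lem:beta}
For $V\in\mc M$, the complex $X^\bullet(V)$ has cohomology only in degree $d$, and
\[ \beta_P=r_{P^-}(p_P)\circ\zeta:r_PV\to r_{P^-}DV \]
is an isomorphism for each $P\in\mc P(M)$. In particular $D$ is exact.
\end{lem}
\begin{proof}
Put $Q=P^-$. It has finitely many orbits on the set of parabolic subgroups. Let $\ell(R)$ be the dimension of the orbit of $R$. The boundary of an orbit consists of orbits of smaller dimension, and $\ell(R')\geq\ell(R)$ if $R'\subset R$. Hence the families vanishing wherever $\ell<k$ form a subcomplex. The graded pieces of this filtration consist of compactly supported families on orbits of a fixed dimension.

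Take $U_Q$-coinvariants. By the geometric lemma, the orbit of $R$ contributes a representation induced from the Jacquet module of $V$ for $C(R)=(Q\cap R)U_R$. Unless $R$ contains a Levi factor of $Q$, the corank of $C(R)$ exceeds $d$ and the contribution is zero. The other orbits are represented, once each, by the $R$ containing $M$. For these $C(R)\in\mc P(M)$, and the group
\[ U_Q\cap U_{R^-}=U_Q\cap U_{C(R)^-} \]
acts simply transitively on the orbit. Integration over it identifies the contribution with $V_{U_{C(R)}}\otimes\Lambda_R$.

If $M\subset R'\subset R$, the displayed equality shows that $\ell(R')=\ell(R)$ exactly when $C(R')=C(R)$. The differential is then the identity on the first tensor factor. So the graded complex is
\[ \bigoplus_{C\in\mc P(M)}V_{U_C}\otimes\bigoplus_{C(R)=C}\Lambda_R. \]
The $R$ with $C(R)=C$ correspond to the subsets of the set of simple roots of $C$ that are positive for $Q$. The inner sum is a Koszul complex. It is acyclic unless that set is empty, that is, unless $C=P$. Thus the inclusion of the families supported on the open orbit of $P$, placed in degree $d$, is a quasi-isomorphism after applying $r_Q$. The map it induces on cohomology is $\beta_P$. The other assertions follow because the $r_Q$ have no common kernel.
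\end{proof}

\section{The Aubert and Bernstein involutions}\label{sec:inv}

\subsection{Intertwining operators at the generic point}

Let $\KK\subset\LL$ be the fraction fields of $Z\subset B$. This extension is Galois with group $W$. Let $\mc C_\KK$ and $\mc M_\KK$ be the subcategories on which $Z\smallsetminus\{0\}$ acts invertibly. Let $\mc M_\LL$ be the category of objects of $\mc M_\KK$ with an action of $\LL$ extending that of $\KK$, and of $\LL$-linear maps. Write $V_\KK=\KK\otimes_ZV$ and $V_\LL=\LL\otimes_ZV$. Induction defines a functor $i_P:\mc C_\KK\to\mc M_\LL$.

For $V\in\mc M_\LL$ the field $\LL$ acts on $r_PV$ in two ways, through $V$ and through $\Gamma$. So $r_PV$ is a module over $\LL\otimes_\KK\LL\cong\prod_W\LL$. Let $e_w$ be the primitive idempotents of this ring, and let
\[ \rho_PV=e_1r_PV \]
be the summand on which the two actions agree. Then $\rho_P$ is exact and left adjoint to $i_P$. We denote the unit by $\eta_P^0$. The action of $N$ identifies each $e_wr_PV$ with some $\rho_QV$, so the $\rho_Q$ have no common kernel. For $V\in\mc M_\KK$, the action of $\Gamma$ gives a map $\LL\otimes_\KK r_PV\to r_PV$, which restricts to an isomorphism
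\begin{equation}\label{eq:rho}
\rho_P(V_\LL)\cong r_PV.
\end{equation}

Fact \ref{fct:geom} gives an isomorphism $\rho_Qi_P\cong\id$. Its adjoint is the standard intertwining operator $J_{Q|P}:i_P\to i_Q$. This is the unique $\LL$-linear map such that
\begin{equation}\label{eq:J}
(J_{Q|P}f)(1)=\int_{U_Q\cap U_{P^-}}f(u)\,du
\end{equation}
whenever $f$ vanishes on the boundary of $P^+Q^+$.

Choose $z\in Z\smallsetminus\{0\}$ such that $ze_1$ comes from $B\otimes_ZB$. If $\tau\in\mc C$ is torsion-free, so are the graded pieces of $r_Qi_P\tau$. Hence $ze_1$ maps $r_Qi_P\tau$ into the step of the filtration on which the integral is defined, and $zJ_{Q|P}$ maps $i_P\tau$ into $i_Q\tau$. By projective presentations, $zJ_{Q|P}$ extends to a natural transformation on all of $\mc C$, which satisfies \eqref{eq:J} multiplied by $z$.

\begin{lem}\label{lem:generic}
Each $J_{Q|P}$ is an isomorphism, and $i_P:\mc C_\KK\to\mc M_\LL$ is an equivalence with inverse $\rho_P$.
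\end{lem}
\begin{proof}
Choose a unitary character $x$ of $\Gamma$ with trivial stabilizer in $W$ and $z(x)\neq0$. Let $\sigma\in\mc C$ be irreducible, with $\Gamma$ acting by $x$. Then $i_P\sigma$ and $i_Q\sigma$ are unitary, and by Fact \ref{fct:geom} their endomorphisms are scalars. They are therefore irreducible, and the non-zero map $zJ_{Q|P}$ between them is bijective.

For f.g.\ projective $\Sigma$, the fiber of $\Sigma$ at $x$ is a sum of such $\sigma$. So $zJ_{Q|P}:(i_P\Sigma)^K\to(i_Q\Sigma)^K$ is a map of f.g.\ projective $B$-modules that is bijective at $x$, and hence over $\LL$. The objects $\Sigma_\KK$ generate $\mc C_\KK$, which proves the first claim.

By adjunction all the $\rho_Q$ are now isomorphic, so $\rho_P$ has no kernel. Since $\rho_Pi_P\cong\id$, the map $\rho_P(\eta_P^0)$ is an isomorphism. Hence so is $\eta_P^0$.
\end{proof}

\begin{lem}\label{lem:prod}
$J_{P^-|Q}\circ J_{Q|P}=J_{P^-|P}$ for all $P,Q\in\mc P(M)$.
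\end{lem}
\begin{proof}
For parabolic subgroups of equal dimension let $\delta(P_1,P_2)$ be the codimension of $\mathrm{Lie}\,P_1\cap\mathrm{Lie}\,P_2$ in $\mathrm{Lie}\,P_1$. This is an invariant metric, and $\delta(P,P^-)=\delta(P,Q)+\delta(Q,P^-)$. We have $\dim PyQ=\dim Q+\delta(P,{}^yQ)$. So if $y\in\overline{PQ}$ and $g\in\overline{QP^-}$, then
\[ \delta(P,{}^{yg}P^-)\leq\delta(P,{}^yQ)+\delta(Q,{}^gP^-)\leq\delta(P,P^-), \]
and the last inequality is strict unless $y\in PQ$ and $g\in QP^-$. These two conditions therefore hold whenever $yg\in PP^-$. The same is true for $P^+$, $Q^+$ and $(P^-)^+$, after translating by $M^+$.

Let $f$ be supported on $P^+U_{P^-}$. By the above, \eqref{eq:J} computes $J_{Q|P}f$ on the closure of $Q^+(P^-)^+$, and this function vanishes on the boundary. A second use of \eqref{eq:J} gives $(J_{P^-|Q}J_{Q|P}f)(1)=\int_{U_{P^-}}f$, which characterizes $J_{P^-|P}$.
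\end{proof}

By Lemma \ref{lem:generic}, $J_{P|P^-}J_{P^-|P}$ defines an automorphism $j$ of the identity functor of $\mc M_\LL$. It is independent of $P$. Indeed, by Lemma \ref{lem:prod} it is the composite
\[ i_P\to i_Q\to i_{P^-}\to i_{Q^-}\to i_P, \]
and the automorphism defined by $Q$ is the same loop started at $i_Q$.

If $\Pi\in\mc M$ is f.g.\ projective, then $\rho_P(\Pi_\LL)\cong(r_P\Pi)_\KK$ by \eqref{eq:rho}. For an $\LL$-linear endomorphism $\psi$ of $\Pi_\LL$ we put $\tr(\psi)=\tr(\rho_P\psi)\in\LL$. This is also independent of $P$, because the $\rho_P$ are isomorphic.

\subsection{The functor $D$ at the generic point}

\begin{lem}\label{lem:indep}
For $b\in B$ and $V\in\mc M$, the map $p_P\circ i_P(b)\circ\eta_P:V\to DV$ is independent of $P\in\mc P(M)$.
\end{lem}
\begin{proof}
Consider families $\xi$ that assign to each parabolic subgroup $R$ of a given corank an element of the Bernstein center of $R/U_R$, tensored with $\Lambda_R\otimes\omega_G$. They form a complex under pull-back of functions. If $\xi$ is $\tilde G$-invariant, letting $\xi(R)$ act on the image of $v$ in the normalized Jacquet module defines a map $V\to X^k(V)\otimes\omega_G$. This construction commutes with the differentials, by Fact \ref{fct:std}(3).

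View $b$ as an element of the Bernstein center of $M$ that vanishes on the non-cuspidal blocks. Let $\xi_P$ be the family with value $b\otimes o$ at $P$ and $0$ elsewhere. The invariant family $\sum_{g\in\tilde G/P}g\xi_P$ induces $[M^+:M]$ times the map in the lemma.

It suffices to compare adjacent $P$ and $P'$. They lie in a parabolic subgroup $R=LU_R$ of corank $d-1$, with $M\subset L$. The group $W_L=N_L(M)/M$ is trivial or is generated by a reflection exchanging $P$ and $P'$. The function $\sum_{w\in W_L}w(b)$ on cuspidal supports lying on $M$, extended by zero, belongs to the Bernstein center of $L$. Place it at $R$ to get a family $\xi_R$.

An orientation of the common wall induces opposite orientations of $\fa_M$ from its two sides, and a reflection reverses $o$. For a suitable orientation of the wall it follows that the differential of $\xi_R$ is
\[ \sum_{g\in R/P}g\xi_P-\sum_{g\in R/P'}g\xi_{P'}. \]
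Indeed, both families are $R$-invariant and supported on the $R$-conjugates of $P$ and $P'$, and their values at $P$ and $P'$ are $\sum w(b)\otimes o$ and $-\sum w(b)\otimes o$. Summing over $\tilde G/R$ proves the lemma.
\end{proof}

For $V\in\mc M_\LL$ define
\[ \gamma=p_P\circ\eta_P^0:V\to i_P\rho_PV\subset i_Pr_PV\to DV. \]
Writing $e_1$ as an element of $\LL\otimes_ZB$, we see from Lemma \ref{lem:indep} that $\gamma$ is independent of $P$. Let $I_P=\zeta^{-1}\circ\rho_{P^-}(\eta_P^0):\rho_{P^-}\to\rho_P$. This is the isomorphism of left adjoints induced by $J_{P^-|P}$. Hence
\begin{equation}\label{eq:gamma}
\rho_{P^-}(\gamma)=\beta_P\circ I_P,\qquad I_P\circ I_{P^-}=\rho_P(j).
\end{equation}
By Lemmas \ref{lem:beta} and \ref{lem:generic}, $\gamma$ is an isomorphism $\id\to D$ on $\mc M_\LL$.

Call a $\tilde G$-map $A$ between objects of $\mc M_\LL$ \emph{$w$-semilinear} if $Ab=w(b)A$ for all $b\in\LL$.

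\begin{lem}\label{lem:semi}
If $A$ is $w$-semilinear, then $Aj=jA$ and $D(A)\circ\gamma=\det(w)\,\gamma\circ A$. If moreover $A$ is an automorphism of $\Pi_\LL$, with $\Pi$ f.g.\ projective, then $\tr(A\psi A^{-1})=w(\tr\psi)$.
\end{lem}
\begin{proof}
Transport all constructions by a lift $n\in N$ of $w$. This replaces $P$ by $wP$, the orientation $o$ by $\det(w)o$, and an action $\iota:\LL\to\End(V)$ by $\iota\circ w^{-1}$. It preserves the measure on $M^+$ and the product measure on $U_P\times U_{P^-}$, because in both cases the discrepancy is a positive character of the finite group $N/M$.

None of $j$, $\gamma$, $\tr$ depends on $P$. So replacing $\iota$ by $\iota\circ w^{-1}$ fixes $j$, multiplies $\gamma$ by $\det(w)$, and composes $\tr$ with $w$. After this replacement on its source, $A$ is linear, and the claims follow from naturality.
\end{proof}

\subsection{The square of $D$}

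\begin{pro}\label{pro:square}
There is an isomorphism of functors $u:\id\to D^2$ on $\mc M$.
\end{pro}
\begin{proof}
On $\mc M_\LL$ put $u=\gamma_{DV}\circ\gamma_V\circ j^{-1}$. By \eqref{eq:gamma} and the naturality of $I_{P^-}$,
\[ \rho_P(\gamma_{DV}\gamma_V)=\beta_{P^-}\circ\rho_{P^-}(\gamma_V)\circ I_{P^-}=\beta_{P^-}\beta_PI_PI_{P^-}, \]
so $\rho_P(u)=\beta_{P^-}\beta_P$. By Lemma \ref{lem:semi}, $u$ commutes with all semilinear maps. For $V\in\mc M_\KK$ it therefore commutes with the Galois action on $V_\LL$, and descends to a natural isomorphism $u:V\to D^2V$. By \eqref{eq:rho} this satisfies $r_P(u)=\beta_{P^-}\beta_P$.

Now let $V\in\mc M$ be projective. Both $V$ and $D^2V$ are torsion-free, so $u(V)$ and $D^2V$ are subrepresentations of $(D^2V)_\KK$. By Lemma \ref{lem:beta}, each $r_P$ sends them to the same subobject. They are therefore equal. This defines $u$ on projective objects, and it extends to $\mc M$ by exactness.
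\end{proof}

\begin{cor}\label{cor:alpha}
For $\tau\in\mc C$, the map $\alpha_P=p_{P^-}\circ i_{P^-}(\zeta):i_{P^-}\tau\to Di_P\tau$ is an isomorphism. For $\tau\in\mc C_\KK$ and a $w$-semilinear endomorphism $A$ of $i_P\tau$,
\[ \alpha_P^{-1}D(A)\alpha_P\circ J_{P^-|P}=\det(w)\,J_{P^-|P}\circ A. \]
\end{cor}
\begin{proof}
Computing $\gamma$ with $P^-$ gives $\gamma=\alpha_P\circ J_{P^-|P}$ on $\mc C_\KK$. The formula now follows from Lemma \ref{lem:semi}. We also obtain $D(\alpha_P)\circ\alpha_{P^-}=u$ on $\mc C_\KK$, hence on projective objects, hence on $\mc C$. So every $\alpha_P$ is injective and every $D(\alpha_P)$ is surjective. Since $D$ is an equivalence, $\alpha_P$ is bijective.
\end{proof}

\subsection{Cohomological duality}

By Noether normalization, choose a polynomial subring $Z_0\subset Z$ over which $B$ is finite, and whose elements are fixed by $\lambda\mapsto\lambda^{-1}$. Then $B$ is projective over $Z_0$, and so are the spaces of homomorphisms between f.g.\ projective objects of $\mc M$. Write $Y^\dagger=\Hom_{Z_0}(Y,Z_0)$, taking smooth vectors if $Y$ is a representation.

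\begin{thm}\label{thm:serre}
For f.g.\ projective $\Pi,\Pi'\in\mc M$ there is an isomorphism, natural in both,
\[ \Hom(\Pi',D\Pi)\cong\Hom(\Pi,\Pi')^\dagger. \]
\end{thm}
\begin{proof}
Let $\vol=\bigwedge_k d\lambda_k/\lambda_k$ for a basis $(\lambda_k)$ of $\Gamma$. It generates $\Omega_B^\nu$, and $w(\vol)=\det(w)\vol$. Let $\Tr$ be the trace of top differential forms from $\LL$ to the fraction field of $Z_0$. It induces an isomorphism
\begin{equation}\label{eq:forms}
\Omega_B^\nu\cong\Hom_{Z_0}(B,\Omega_{Z_0}^\nu),\qquad\text{where }\Omega^\nu_{Z_0}\cong Z_0.
\end{equation}
This is duality for a finite morphism of smooth varieties: both sides are reflexive, and in codimension one it is the formula for the different of a tame extension.

For $\phi:\Pi\to D\Pi$ put $t(\phi)=\tr(\gamma^{-1}\phi_\LL)\vol$. For $a:\Pi'\to D\Pi$ and $a':\Pi\to\Pi'$ put
\[ \langle a,a'\rangle=|W|^{-1}\Tr\,t(aa'). \]
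The pairing is natural in $\Pi'$ by its form. It is natural in $\Pi$ because $\gamma$ is natural and $\tr$ is cyclic. To see that it takes values in $\Omega^\nu_{Z_0}$ and is perfect, we may thus assume $\Pi'=i_P\Sigma$.

By Frobenius reciprocity, $a'=i_P(g)\eta_P$ for a unique $g:r_P\Pi\to\Sigma$. By second adjointness and Lemma \ref{lem:beta}, $a=p_Pi_P(f)$ for a unique $f:\Sigma\to r_P\Pi$. Then
\[ (aa')_\LL=\sum_{w\in W}\phi_w,\qquad\phi_w=p_P\circ i_P(fg\,e_w)\circ\eta_P. \]
We have $\gamma^{-1}\phi_1=(\eta_P^0)^{-1}i_P(fg)\eta_P^0$, whose trace is $\tr(fg)$. The Galois group permutes the $e_w$, and hence the $\phi_w$, simply transitively. Lemma \ref{lem:semi} gives
\[ t(aa')=\sum_w\det(w)\,w(\tr(fg))\,\vol=\sum_ww\big(\tr(fg)\vol\big). \]
So $\langle a,a'\rangle=\Tr(\tr(fg)\vol)$. This is perfect by Lemma \ref{lem:trace} and \eqref{eq:forms}.
\end{proof}

Let $\mc H=\mc C_c^\infty(\tilde G)$ and $\Pi^*=\Hom_{\tilde G}(\Pi,\mc H)$. This is a duality on the f.g.\ projective objects of $\mc M$. It is $Z_0$-linear because $Z_0$ is fixed by inversion. In Theorem \ref{thm:serre}, take for $\Pi'$ the components in $\mc M$ of the representations $\C[\tilde G/K]$. This gives $D\Pi\cong(\Pi^*)^\dagger$. Since $*$, $\dagger$ and $D$ are involutions, we deduce natural isomorphisms
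\begin{equation}\label{eq:star}
D(\Pi^*)\cong\Pi^\dagger\cong(D\Pi)^*.
\end{equation}
For f.g.\ $V\in\mc M$, the Grothendieck--Serre dual $D_{GS}V$ over the Bernstein center is the smooth part of $\RHom_{Z_0}(V,Z_0)[\nu]$.

\begin{cor}\label{cor:gs}
For f.g.\ $V\in\mc M$ there is a natural isomorphism
\[ \RHom_{\tilde G}(V,\mc H)\cong\omega_G\otimes D_A(D_{GS}V)[-\nu]. \]
If $V$ has finite length, the only non-zero cohomology is in degree $\nu$, and it is $D_BV\cong D(V^\vee)$.
\end{cor}
\begin{proof}
Take a resolution $\Pi_\bullet$ of $V$ by f.g.\ projective objects. By \eqref{eq:star} we have $\Pi_\bullet^*\cong D(\Pi_\bullet^\dagger)$, which is the first claim. For a finite-dimensional $Z_0$-module $Y$, the Koszul resolution shows that $\Ext^k_{Z_0}(Y,Z_0)$ vanishes for $k\neq\nu$ and is naturally the linear dual of $Y$ for $k=\nu$. Taking $Y=V^K$ gives $D_{GS}V\cong V^\vee$.
\end{proof}

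\subsection{Proof of Theorem \ref{thm:A}}

We have $D_A^2\cong D^2\cong\id$ by Proposition \ref{pro:square}. Property (3) is Corollary \ref{cor:gs}.

Let $V\in\mc M$ be arbitrary and $\Pi$ f.g.\ projective. The space $\Hom(\Pi,V^\vee)$ is the linear dual of $(\Pi\otimes V)_{\tilde G}=\Hom(\Pi^*,V)$. By \eqref{eq:star}, $\Hom((D\Pi)^*,DV)\cong\Hom(\Pi^*,V)$. Therefore
\[ \Hom(D\Pi,(DV)^\vee)\cong\Hom(\Pi,V^\vee)\cong\Hom(D\Pi,D(V^\vee)). \]
The $D\Pi$ are all the f.g.\ projective objects, so $(DV)^\vee\cong D(V^\vee)$ naturally. This is (2) for $D_A$.

For (4), suppose $M\subset L$, and let $\mc M'$ be the analogue of $\mc M$ for $\tilde L$. Theorem \ref{thm:serre} holds for $\mc M'$ with the same $Z_0$. Let $r'$ be the component of $r_{\tilde Q^-}$ in $\mc M'$. For f.g.\ projective $\Sigma\in\mc M'$ and $\Pi\in\mc M$, that theorem and the two adjunctions give
\begin{align*}
\Hom(\Pi,Di_{\tilde Q}\Sigma)&\cong\Hom(i_{\tilde Q}\Sigma,\Pi)^\dagger\cong\Hom(\Sigma,r'\Pi)^\dagger\\
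&\cong\Hom(r'\Pi,D\Sigma)\cong\Hom(\Pi,i_{\tilde Q^-}D\Sigma).
\end{align*}
All functors here commute with colimits, so $Di_{\tilde Q}\cong i_{\tilde Q^-}D$ on all representations. Passing to left adjoints gives $r_{\tilde Q}D\cong Dr_{\tilde Q^-}$. Since $D$ is $\omega_G\otimes D_A$ on $\tilde G$ and $\omega_L\otimes D_A$ on $\tilde L$, these are (4) and (5) for $D_A$.

Property (6) for $D_A$ follows from (1), and (7) and (8) hold by construction. The statements for $D_B$ follow from those for $D_A$, from (3), and from the behavior of $i$ and $r$ under $(-)^\vee$. \qed

\subsection{The orientation characters are needed}\label{sub:signs}

\begin{exa}
Let $\tilde G=\mathrm O(1,1)=F^\times\rtimes\Z/2$. All representations are cuspidal, so $D_A=\id$. But $D_B(\mathbf 1)=\omega_G$ is the non-trivial character of $\tilde G/G$. One sees this directly: $\Ext^1(\mathbf 1,\mc H)$ is $H^1_c(\R,\C)$, on which a reflection acts by $-1$. So (3) and (7) fail without $\omega_G$.
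\end{exa}

\begin{exa}
Let $\tilde G=(\mathrm{SL}_2\times\mathrm{SL}_2)(F)\rtimes\Z/2$, and let $\tilde Q$ be the normalizer of a Borel subgroup. Then $\omega_G=1$, and $\omega_L$ is the restriction of the non-trivial character $\epsilon$ of $\tilde G/G$. The representation $\mc C^\infty(\tilde Q^-\backslash\tilde G)$ has $\mathbf 1$ as a constituent but not $\epsilon$, so it differs from its twist by $\epsilon$. Hence (4), and by adjunction (5), fail without $\omega_L\omega_G$.
\end{exa}

\section{Uniqueness}\label{sec:uniq}

\subsection{Completed induced representations}

The inclusion $\Gamma\cong X_*(A_M)\subset\fa_M$ extends uniquely to a homomorphism $H:M^+\to\fa_M$ with open kernel. On $M$ this is a multiple of the Harish-Chandra map, and it extends to $M^+$ by the transfer. Let $\hat B=\C[[\fa_M]]$ be the completed symmetric algebra, with maximal ideal $\fm$ and fraction field $\hat\LL$.

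Fix an irreducible $\sigma\in\mc C$. For a $\hat B$-module $Y$, let $M^+$ act on $\sigma\otimes Y$ by $\sigma\otimes e^H$. This identifies finite-length $\hat B$-modules with the finite-length representations all of whose constituents are $\sigma$. Moreover, every finite-length object of $\mc C$ is a direct sum of such $\sigma$-parts. To see both facts, write the unipotent part of the action of $\Gamma$ as $e^H$ for a unique action of $\hat B$. After twisting by $e^{-H}$, the group $\Gamma$ acts semisimply, and hence so does $M^+$.

Let $\mc R_\sigma$ be the category of finite-length $V\in\mc M$ for which all constituents of all the $r_PV$ lie in $W\sigma$. The counit $\bigoplus_Pi_Pr_{P^-}V\to V$ is surjective, since every $r_{P^-}$ kills its cokernel. With Fact \ref{fct:geom}, this shows that the category of finite-length representations of $\tilde G$ is the direct sum of the $\mc R_\sigma$, over the conjugacy classes of $(M,\sigma)$. It also shows that every object of $\mc R_\sigma$ is a quotient of a sum of objects $i_P(\sigma\otimes Y)$. Put
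\[ \hat\Pi_P=i_P(\sigma\otimes\hat B),\qquad\hat\Pi=\bigoplus_{P\in\mc P(M)}\hat\Pi_P,\qquad\mc E=\End(\hat\Pi). \]
By $Z$-linearity, a map from $\hat\Pi$ to a finite-length representation factors through some $\hat\Pi/\fm^k\hat\Pi$. So we may view $\hat\Pi$ as a pro-object of $\mc R_\sigma$, with the same endomorphisms. By second adjointness it is a projective generator. Hence $\mc R_\sigma$ is the category of finite-dimensional continuous right $\mc E$-modules. A right exact functor on $\mc R_\sigma$ is determined by its value on the pro-object $\hat\Pi$ together with the action of $\mc E$.

We have $\mc E=\bigoplus\mc E_{P,Q}$, where
\[ \mc E_{P,Q}=\Hom(\hat\Pi_Q,\hat\Pi_P)=\Hom(\sigma\otimes\hat B,r_{Q^-}\hat\Pi_P) \]
is a $\hat B$-bimodule. By Fact \ref{fct:geom} it has a filtration with one graded piece for each $w\in W_\sigma$. That piece is free of rank one, and $b$ acts on its right as $w(b)$ acts on its left. We localize using the left action.

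For $w\in W_\sigma$, translation by a lift of $w$ and an isomorphism $w\sigma\cong\sigma$ give a $w$-semilinear isomorphism $\hat\Pi_Q\to\hat\Pi_{wQ}$. Compose it with $zJ_{P|wQ}$ to get $A_{P,Q,w}\in\mc E_{P,Q}$. This map is injective by Lemma \ref{lem:generic}. The $A_{P,Q,w}$ are eigenvectors for distinct characters of $\hat B$, so
\begin{equation}\label{eq:lines}
\hat\LL\otimes_{\hat B}\mc E_{P,Q}=\bigoplus_{w\in W_\sigma}\hat\LL\cdot A_{P,Q,w},
\end{equation}
and the $w$-th line consists of all the $w$-semilinear elements. By injectivity, $A_{P,Q,w}A_{Q,Q',w'}$ is a non-zero multiple of $A_{P,Q',ww'}$. The $\hat B$-linear elements of $\mc E_{P,P}$ form a subring of $\hat\LL$ that is finite over $\hat B$, so they form $\hat B$.

For a reflection $s\in W_\sigma$, let $\fp_s$ be the prime ideal of $\hat B$ generated by $(s-1)\fa_M$. In these terms, $s$ is \emph{singular} if some $J_{P|Q}$ does not lie in the localization of $\mc E_{P,Q}$ at $\fp_s$.

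\subsection{Functors that commute with induction}

For a character $\psi$ of $W_\sigma$, let $\phi_\psi$ multiply the $w$-th line of each sum \eqref{eq:lines} by $\psi(w)$. This operation respects composition and has finite order.

\begin{lem}\label{lem:integral}
$\phi_\psi$ preserves $\mc E$ if and only if $\psi(s)=1$ for every singular reflection $s$.
\end{lem}
\begin{proof}
Each $\mc E_{P,Q}$ is free over $\hat B$, so we may localize at a prime $\fp$ of height one. Let $I$ be the group of $w\in W_\sigma$ with $w(b)\equiv b\pmod\fp$ for all $b$. Such a $w$ satisfies $(w-1)\fa_M\subset\fp$. Hence $I=\{1,s\}$ if $\fp=\fp_s$ for a reflection $s$, and $I=\{1\}$ otherwise.

The ring $\hat B_\fp\otimes_\C\hat B$ acts on $(\mc E_{P,Q})_\fp$ through its image in $\prod_{w}\hat B_\fp$, under $a\otimes b\mapsto(a\,w(b))_w$. The kernels of the projections indexed by $w$ and $w'$ are comaximal unless $w'\in Iw$. So the image contains the idempotent of each coset $Iw$. It follows that $\phi_\psi$ preserves $\mc E_\fp$ when $\psi$ is trivial on $I$. When $\fp=\fp_s$ and $\psi(s)=-1$, it preserves $\mc E_\fp$ exactly when every $(\mc E_{P,Q})_\fp$ is the direct sum of its intersections with the lines \eqref{eq:lines}.

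Over $\hat\LL$ the filtration of $\mc E_{P,Q}$ splits uniquely, which gives a projection onto each graded piece. The last condition says that all these projections map $(\mc E_{P,Q})_\fp$ into the corresponding localized graded pieces. The projection for $w=1$ corresponds under Frobenius reciprocity to $J_{Q^-|P}$. Conjugating by a lift of $w$ turns the projection for $w$ into the projection for $1$ attached to a conjugate of $Q$. So the condition holds exactly when no intertwining operator has a pole at $\fp_s$.
\end{proof}

If $\psi$ is a character of $R_\sigma$, then $\phi_\psi$ is an automorphism of $\mc E$ that fixes each subring $\hat B\subset\mc E_{P,P}$. It defines an equivalence $E_\psi$ of $\mc R_\sigma$ with $E_\psi\circ i_P\cong i_P$ on the objects $\sigma\otimes Y$, for all $P$. By conjugation the same holds for the $W$-conjugates of $\sigma$.

\begin{pro}\label{pro:class}
Let $E$ be a right exact endofunctor of $\mc R_\sigma$, with isomorphisms $E\circ i_P\cong i_P$ on the objects $\sigma\otimes Y$ for all $P\in\mc P(M)$. Then $E\cong E_\psi$ for a unique character $\psi$ of $R_\sigma$. For every $w$-semilinear $A\in\mc E_{P,P}$ we have $E(A)=cA$, with $c\in\hat B^\times$ of constant term $\psi(w)$.
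\end{pro}
\begin{proof}
The given isomorphisms identify $E(\hat\Pi)$ with $\hat\Pi$. So $E$ is determined by a ring endomorphism $\phi$ of $\mc E$ that fixes each $\hat B\subset\mc E_{P,P}$. Being a map of bimodules, $\phi$ acts on each line \eqref{eq:lines} by a scalar $c(P,Q,w)\in\hat\LL$. This scalar is an eigenvalue of an endomorphism of a finite free $\hat B$-module. It is therefore integral over $\hat B$, and lies in $\hat B$. Products of the lines are non-zero, so
\[ c(P,Q,w)\cdot w\big(c(Q,Q',w')\big)=c(P,Q',ww'),\qquad c(P,P,1)=1. \]
In particular all these scalars are units.

The isomorphisms $Ei_P\cong i_P$ are unique up to units $b_P\in\hat B^\times$, and changing them multiplies $c(P,Q,w)$ by $b_P/w(b_Q)$. Fix $P_0$ and arrange that $c(P,P_0,1)=1$ for all $P$. Then $c(P,Q,w)$ depends only on $w$, and is a $1$-cocycle of $W_\sigma$ with values in $\hat B^\times=\C^\times\times(1+\fm)$. The group $1+\fm$ is uniquely divisible, so its first cohomology vanishes. After one more change, $c$ is a character $\psi$ and $\phi=\phi_\psi$. By Lemma \ref{lem:integral}, $\psi$ factors through $R_\sigma$.

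The constant term of $c(P,P,w)$ is unaffected by these changes. This proves the last statement and the uniqueness of $\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

A functor $\Phi$ of Aubert type preserves each $\mc R_\sigma$, since it is right exact. An isomorphism $\Phi i_P\cong i_{P^-}$ turns an endomorphism $A$ of $\hat\Pi_P$ into an endomorphism $\Phi(A)$ of $\hat\Pi_{P^-}$.

\begin{dfn}\label{dfn:chi}
For $w\in W_\sigma$, choose a non-zero $w$-semilinear $A\in\mc E_{P,P}$ and write
\[ \Phi(A)\circ J_{P^-|P}=c\cdot J_{P^-|P}\circ A,\qquad c\in\hat\LL. \]
Let $\chi_{\Phi,\sigma}(w)$ be the constant term of $c$.
\end{dfn}

We check that this makes sense in the course of the proof. By Corollary \ref{cor:alpha}, $D$ is an equivalence of Aubert type. So $\Phi$ is of Aubert type exactly when $E=D^{-1}\Phi$ satisfies the hypothesis of Proposition \ref{pro:class} on each $\mc R_\sigma$. The functors of Aubert type are therefore given on the $\mc R_\sigma$ by $D\circ E_{\psi_\sigma}$, for unique and arbitrary characters $\psi_\sigma$ of the groups $R_\sigma$. All of them are equivalences.

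Proposition \ref{pro:class} and Corollary \ref{cor:alpha} show that $c\in\hat B^\times$ in Definition \ref{dfn:chi}, and that
\[ \chi_{\Phi,\sigma}(w)=\det(w)\,\psi_\sigma(w) \]
for all choices. This proves (1). Since $D_B\circ(-)^\vee\cong D$, it also proves the second half of (2).

Finally, $D_A=D\circ E$ with $E=\omega_G\otimes(-)$. Multiplication of functions by $\omega_G$ gives an isomorphism $Ei_P\cong i_P$. It commutes with the $J_{Q|P}$, by \eqref{eq:J}, and it multiplies translation by $n\in N$ by $\omega_G(n)$. So in this case $\psi_\sigma=\omega_G$, and $\chi_{D_A,\sigma}(w)=\det(w\,|\,\fa_M/\fa_G)$. \qed

\subsection{The axioms for connected groups}

Let $\tilde G=G$. The axioms of \cite[Proposition 2.6.1]{CK26} ask for exact functors $\Phi^L$, one for each Levi subgroup, that preserve Bernstein blocks and are the identity on cuspidal blocks. They also ask for isomorphisms $\Phi^Gi_Q\cong i_{Q^-}\Phi^L$ and $\Phi^Lr_Q\cong r_{Q^-}\Phi^G$ that respect the unit and the counit of Frobenius reciprocity.

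\begin{cor}\label{cor:axioms}
A functor occurs as $\Phi^G$ in such a family if and only if it is of Aubert type. The axioms thus determine $\Phi^G$ if and only if no $R_\sigma$ has a non-trivial character.
\end{cor}
\begin{proof}
The axioms clearly imply that $\Phi^G$ is of Aubert type. Conversely, write $\Phi^G=D_AE_\psi$ for a family $\psi=(\psi_\sigma)$, which we extend to all pairs by conjugation. Let $Q=LU_Q$ with $M\subset L$, and restrict $\psi_\sigma$ to the stabilizer of $\sigma$ in $N_L(M)/M$.

The functor $i_Q$ embeds the algebra $\mc E^L$ for $L$ into $\mc E$, and respects the lines \eqref{eq:lines}. Since $i_Q$ is exact and faithful, $i_Q(A)$ is divisible by $b\in\hat B$ only if $A$ is. Hence $\phi_\psi$ preserves $\mc E^L$, and defines an equivalence $E^L_\psi$ with $E_\psi i_Q\cong i_QE_\psi^L$. The same holds for any two nested Levi subgroups.

Put $\Phi^L=D_A^LE_\psi^L$. These functors preserve blocks and are the identity on cuspidal ones. By Theorem \ref{thm:A}(4) they satisfy $\Phi^Gi_Q\cong i_{Q^-}\Phi^L$. As they are equivalences, this induces an isomorphism of left adjoints, that is, $\Phi^Lr_Q\cong r_{Q^-}\Phi^G$. By its construction this isomorphism respects the unit and the counit.
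\end{proof}

\begin{exa}
For $\mathrm{GL}_n(F)$, the group $W_\sigma$ is a product of symmetric groups. If $\tau$ is irreducible and cuspidal, then $\tau\times\tau$ is irreducible \cite[Theorem 4.2]{BZ77}. The filtration of its Jacquet module therefore does not split, so every transposition is singular and $R_\sigma=1$. Thus the single condition $\Phi i_P\cong i_{P^-}$ on cuspidal representations characterizes $D_A$ among right exact functors.
\end{exa}

\begin{exa}
For $\mathrm{SL}_2(F)$ with Borel subgroup $P$, we have $W_\sigma\neq1$ exactly for the characters $\sigma$ of $F^\times$ with $\sigma^2=1$. The reflection is singular exactly when $i_P\sigma$ is irreducible, that is, when $\sigma=1$. In odd residual characteristic there are three other such characters, so exactly eight functors satisfy the axioms.

The failure of uniqueness can be seen directly. Let $E$ be conjugation by $\mathrm{diag}(\varepsilon,1)$ on the principal series blocks, with $\varepsilon$ a non-square, and the identity on the cuspidal blocks. This conjugation fixes the torus pointwise, so $D_AE$ satisfies the axioms. But $E$ exchanges the two constituents of $i_P\sigma$ when $\sigma$ is quadratic and $\sigma(\varepsilon)=-1$.
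\end{exa}

\end{document}
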